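# Khinchin's theorem on locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khinchin proved that the limit of an infinitesimal triangular array on the real line is infinitely divisible. We study the same question for commutative arrays on a second countable locally compact group $G$. The answer is positive whenever the identity component of $G$ is a compact-by-exponential group, and in particular for every totally disconnected group. For symmetric arrays it is positive on every group. The condition on the identity component is sharp: whenever it fails, there is a limit on $G\times F_2$ none of whose translates is infinitely divisible. Such limits also exist on $\mathrm{SL}_r(\mathbb R)$ for $r\ge4$. The positive results rest on a nonlinear version of Williams's method of extracting convolution roots from subarrays.

## 1. Introduction

All groups are locally compact and second countable. We write $G^0$ for the identity component of $G$, and $P(G)$ for the probability measures on $G$ with the weak topology. Convolution is written as juxtaposition, and $x\in G$ is identified with $\delta_x$.

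An **array** is a family $\mu_{n,j}\in P(G)$, with $n\ge1$ and $j$ in a finite set $I_n$, such that:

- the measures in each row commute;
- $\max_j\mu_{n,j}(G\setminus U)\to0$ for every neighbourhood $U$ of $e$.

For $S\subset I_n$ we call $\mu_{n,S}=\prod_{j\in S}\mu_{n,j}$ a **subproduct**. The empty product is $\delta_e$. The array has **limit** $\mu$ if $\mu_{n,I_n}\to\mu$.

A measure is **infinitely divisible** if it has convolution roots of all orders. It is **embeddable** if it equals $\sigma_1$ for a continuous homomorphism $t\mapsto\sigma_t$ from $[0,\infty)$ to $P(G)$. As usual, $\sigma_0$ may be the Haar measure of a compact subgroup.

The central limit problem on groups asks whether the limit of an array is infinitely divisible, or embeddable, at least after a translation. Translations are needed in general. For example, the closure of the exponential image of $\mathrm{SL}_2(\mathbb R)$ contains elements with no square root.

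### Previous results

Parthasarathy, Ranga Rao and Varadhan [PRV] treated abelian groups, and Ruzsa and Székely developed a general theory for commutative semigroups [RS]. Carnal proved infinite divisibility on compact groups, and Gangolli treated symmetric spaces; see [S1]. Neuenschwander treated certain arrays on step-two nilpotent groups, and also the Euclidean motion groups [N].

The most general noncommutative results that I know are due to Shah. She treated real and $p$-adic groups under additional hypotheses [S1], and connected nilpotent real algebraic groups [S3]. For totally disconnected $G$, she proved embeddability in the following cases [S2]:

- $G$ is a compact extension of a closed solvable normal subgroup;
- $G$ is discrete and the array is normal;
- $G$ is a discrete linear group in characteristic zero;
- the entries of each row are identical.

She also proved embeddability for symmetric arrays on compact extensions of solvable groups. (I quote [N], [S2] and [S3] from memory. None of these earlier results is used below.)

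### New results

A connected Lie group is **exponential** if its exponential map is a diffeomorphism. A connected group is **compact-by-exponential** if its quotient by some compact normal subgroup is exponential. Examples are the trivial group, connected compact groups, connected nilpotent groups, and connected closed groups of real triangular matrices.

**Theorem A.** *Suppose $G^0$ is compact-by-exponential, and let $\mu$ be the limit of an array on $G$. Then $\mu$ is infinitely divisible. Moreover $\mu=x\sigma_1$, where $(\sigma_t)$ is a continuous convolution semigroup and $x\in G^0$ commutes with every $\sigma_t$. If $G^0$ is a Lie group, then $\mu$ is embeddable. In particular, $\mu$ is embeddable whenever $G$ is totally disconnected.*

**Theorem B.** *On every group, the limit of an array of symmetric measures is embeddable in a continuous semigroup of symmetric measures.*

Let $F_2$ be the free group of rank two, and let $\mathrm{Aff}$ be the group of maps $x\mapsto sx+\tau$ of $\mathbb R$ with $s>0$.

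**Theorem C.** *Let $\Gamma$ be one of the following groups:*

1. *$G\times F_2$ or $G\times\mathrm{Aff}$, where $G^0$ is not compact-by-exponential;*
2. *$\mathrm{SL}_r(\mathbb R)$ or $\mathrm{GL}_r(\mathbb R)$, where $r\ge4$.*

*Then there are $\rho_n,\mu\in P(\Gamma)$ and integers $k_n$ with $\rho_n\to\delta_e$ and $\rho_n^{k_n}\to\mu$, such that for all sufficiently large $q$ no translate $x\mu x'$ has a $q$-th root.*

Thus the general problem has a negative answer, even up to translation and even with identical entries in each row. Theorems A and C immediately give the following characterization.

**Corollary.** *For a connected group $H$, the following are equivalent.*

1. *On every group with identity component $H$, all limits of arrays are infinitely divisible.*
2. *On $H\times F_2$, every limit of an array has an infinitely divisible translate.*
3. *$H$ is compact-by-exponential.*

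The corollary classifies identity components. An individual group outside this class can still satisfy Khinchin's theorem, and we do not classify such groups.

### Method

Williams [W] proved Khinchin's theorem in operator-valued free probability by finding the roots as limits of subproducts. He linearized the convolution by a transform, and then used the Steinitz lemma to select a prescribed fraction of each row.

On a general group no such transform is available. We keep the selection of subproducts, but replace the Steinitz lemma by a splitting lemma for set functions with values in a metric space (Section 3). This produces approximate roots on every group. Sections 4–6 show that, under the hypotheses of Theorems A and B, these approximate roots do not escape to infinity. Section 7 constructs the counterexamples.

## 2. Preliminaries

Subsets of $P(G)$ are tight exactly when they are relatively compact. The first lemma is a form of the classical shift-compactness theorem [P, Ch. III].

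**Lemma 1.** *Let $\mathcal T\subset P(G)$ be tight and let $0<c\le1$. There is a compact set $\mathcal K\subset P(G)$ with the following property. If $\alpha\beta\in\mathcal T$ and $A$ is a Borel set with $\beta(A)\ge c$, then $\beta\in x\mathcal K$ for some $x\in A$.*

*Proof.* Put $\varepsilon_m=c2^{-m-1}$ for $m\ge1$. Choose compact sets $C_m$ with $\tau(C_m)>1-\varepsilon_m$ for all $\tau\in\mathcal T$. By Fubini's theorem there are $g_m$ with $\beta(g_mC_m)>1-\varepsilon_m$. Hence we can choose $x\in A\cap\bigcap_m g_mC_m$, and then $g_mC_m\subset xC_m^{-1}C_m$. Take
$$\mathcal K=\{\lambda:\lambda(C_m^{-1}C_m)\ge1-\varepsilon_m\text{ for all }m\}.\qquad\square$$

In particular, all subproducts of a convergent array lie in $G\mathcal K$ for a single compact set $\mathcal K$.

Fix a compatible left-invariant metric $d\le1$ on $G$ such that $\{g:d(e,g)<1\}$ has compact closure $B_0$. Let
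$$W(\alpha,\beta)=\inf \mathbb E\,d(X,Y),$$
where the infimum is over couplings of $\alpha$ and $\beta$. This metric induces the weak topology. It satisfies $W(\lambda\alpha,\lambda\beta)\le W(\alpha,\beta)$, and left translations are isometries. Consequently, if $\alpha,\alpha',\beta,\beta'$ commute, then
$$W(\alpha\beta,\alpha'\beta')\le W(\alpha,\alpha')+W(\beta,\beta').\tag{1}$$
Write $\alpha_n\sim\beta_n$ if $W(\alpha_n,\beta_n)\to0$.

## 3. A nonlinear substitute for the Steinitz lemma

We use the following Borsuk–Ulam theorem [BSS, Do].

> Let $p$ be prime and $m=r(p-1)$. Let $E$ be the join of $m+1$ copies of $\mathbb Z/p$, with the diagonal action of $\mathbb Z/p$. Every continuous map $E\to\mathbb R^r$ is constant on some orbit.

We apply it as in Alon's necklace theorem [A]. It is known that this argument does not need additivity when $p$ is prime; see [FHSZ]. The additional point here is that the target may be an unbounded metric space.

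**Lemma 2.** *Let $X$ be a separable metric space, $\varepsilon>0$, and $p$ a prime. Suppose that every $\varepsilon$-separated subset of a closed ball of radius $2\varepsilon$ has at most $N$ points. Let $I$ be finite, and let $F:2^I\to X$ satisfy*
$$\operatorname{dist}\bigl(F(S),F(S\cup\{j\})\bigr)\le\frac{\varepsilon}{2N(p-1)}\qquad(S\subset I,\ j\in I).$$
*Then $I$ has a partition into $p$ possibly empty sets whose images under $F$ are pairwise at distance at most $4\varepsilon$.*

*Proof.* Write $I=\{1,\dots,k\}$ and $m=2N(p-1)$. Let $\Lambda$ be a maximal $\varepsilon$-separated subset of $X$. It is countable, so we may assign distinct real numbers $\tau_z$ to its points $z$. Put
$$\varphi(z)=(\tau_z,\tau_z^2,\dots,\tau_z^{2N}).$$
By the Vandermonde determinant, two probability measures on $\Lambda$, each supported on at most $N$ points, are equal if they give $\varphi$ the same mean. For each $S$ choose $z(S)\in\Lambda$ within $\varepsilon$ of $F(S)$.

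A point of $E$ consists of weights $t_0,\dots,t_m\ge0$ with sum one, and a colour in $\mathbb Z/p$ for each nonzero weight. Cut $[0,k]$ into consecutive intervals of lengths $kt_i$, and colour them accordingly. Let $s_j^a$ be the length of colour $a$ inside $[j-1,j]$. Let $R_a$ be the random subset of $I$ that contains each $j$ independently with probability $s_j^a$.

The vector $\mathbb E\varphi(z(R_0))\in\mathbb R^{2N}$ is a continuous function on $E$. By the quoted theorem, there is a colouring for which $\mathbb E\varphi(z(R_a))$ does not depend on $a$.

Assign each $j$ to one colour $a$ with $s_j^a>0$. This defines a partition $(S_a)$. There are at most $m$ cuts, so almost surely $R_a$ and $S_a$ differ in at most $m$ elements. Thus $z(R_a)$ lies within $2\varepsilon$ of $F(S_a)$, and so takes at most $N$ values.

It follows that all the variables $z(R_a)$ have the same law. An atom of this law is within $2\varepsilon$ of every $F(S_a)$. $\square$

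**Proposition 3.** *Consider a convergent array on any group. Let $S_n\subset I_n$ and $q\ge1$. There are sets $T_n^j\subset S_n$, for $0\le j\le q$, with $T_n^q=S_n$, such that $\rho_n=\mu_{n,T_n^1}$ satisfies*
$$\rho_n^j\sim\mu_{n,T_n^j}\qquad(0\le j\le q).$$

*Proof.* All subproducts lie in $X=G\mathcal K$, with $\mathcal K$ compact. We first check the hypothesis of Lemma 2 for $(X,W)$.

Choose a compact set $C$ with $\lambda(C)\ge0.9$ for all $\lambda\in\mathcal K$. Suppose $\lambda,\lambda'\in\mathcal K$ and $W(g\lambda',\lambda)\le1/4$. Under a suitable coupling, the two variables are at distance less than one with probability greater than $1/2$. Hence $gC$ meets $CB_0$, so $g\in CB_0C^{-1}$.

Every ball of radius $1/4$ in $X$ is therefore isometric to a subset of the compact set $CB_0C^{-1}\mathcal K$. So for each $\varepsilon\le1/8$ there is an $N$ as in Lemma 2.

Next,
$$W(\mu_{n,S},\mu_{n,S\cup\{j\}})\le\max_iW(\delta_e,\mu_{n,i})\longrightarrow0 .$$
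For a fixed prime $p$ and any small $\varepsilon$, Lemma 2 thus applies to $S\mapsto\mu_{n,S}$ for all large $n$. We obtain partitions $S_n=S_n^1\sqcup\dots\sqcup S_n^p$ with $\mu_{n,S_n^a}\sim\mu_{n,S_n^1}$ for every $a$.

Now use induction on $q$, the case $q=1$ being trivial. If $q=pq'$, take the partitions above and apply the induction hypothesis to $S_n^1$ and $q'$. This gives $\rho_n$ and sets $U_n^v\subset S_n^1$ for $0\le v\le q'$. Put $T_n^0=\emptyset$. For $j=uq'+v$, with $0\le u<p$ and $1\le v\le q'$, put
$$T_n^j=U_n^v\cup S_n^2\cup\dots\cup S_n^{u+1}.$$
The conclusion follows from (1). $\square$

## 4. Tightness on totally disconnected groups

**Proposition 4.** *If $G$ is totally disconnected, the set of all subproducts of a convergent array is tight.*

*Proof.* Let $U$ be a compact open subgroup. Fix $n$ and an ordering of $I_n$, and let $\beta_0,\dots,\beta_k$ be the partial products. Every subproduct arises in this way. Define probability vectors on the countable set $G/U$ by $f_i(gU)=\beta_i(gU)$.

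Let $s_r(f)$ be the sum of the $r$ largest entries of $f$, padding with zeros if necessary. If $\nu$ is the next factor, then $\beta_{i+1}=\nu\beta_i=\beta_i\nu$. The first expression shows that $f_{i+1}$ is an average of permutations of $f_i$. Hence
$$s_r(f_{i+1})\le s_r(f_i).\tag{2}$$
The second expression gives
$$\|f_{i+1}-f_i\|_\infty\le\max_j\mu_{n,j}(G\setminus U).\tag{3}$$

The full row products are tight, and a compact set meets only finitely many cosets of $U$. So $s_1(f_k)\ge c$ for some $c>0$ independent of $n$. By (2), every $f_i$ has an entry of size at least $c$. Put
$$R=\lceil2/c\rceil,\qquad\kappa=\frac{c}{8(R+1)}.$$
After discarding finitely many rows, we may assume that the right side of (3) is at most $\kappa$.

We follow a heavy coset until it becomes light, and then switch to another. Set $i_0=0$ and $y_0=U$. Given $f_{i_a}(y_a)\ge c$, let $i_{a+1}$ be the first $i>i_a$ with $f_i(y_a)\le c/2$, if there is one. Choose $y_{a+1}$ with $f_{i_{a+1}}(y_{a+1})\ge c$.

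*There are at most $R/\kappa$ switches.* The vector $f_{i_a}$ has at most $R$ entries of size at least $c/2$. So some interval $(\theta-2\kappa,\theta+2\kappa)\subset[c/2,c]$ contains none of its entries. If $i_{a+1}$ exists, then (3) gives an $i\in[i_a,i_{a+1}]$ with $|f_i(y_a)-\theta|\le\kappa$.

This is the $r$-th largest entry of $f_i$ for some $r\le R$. Hence $s_r-s_{r-1}$ changes by at least $\kappa$ between times $i_a$ and $i$. By (2), the quantity $\sum_{r\le R}s_r$ decreases by at least $\kappa$ between $i_a$ and $i_{a+1}$. It lies in $[0,R]$, which proves the claim.

*Each switch moves a bounded distance.* Choose a compact set $C=CU$, containing $e$, to which all full row products give mass greater than $1-c/4$. As in Lemma 1, each $\beta_i$ gives mass greater than $1-c/4$ to some translate $gC$. All cosets of mass at least $c/4$ lie in that translate.

At time $i_{a+1}$ this includes both $y_{a+1}$ and $y_a$, since the latter has mass at least $c/2-\kappa$. Hence $y_{a+1}\subset y_aC^{-1}C$.

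It follows that every $\beta_i$ gives mass at least $c/2$ to the fixed compact set $U(C^{-1}C)^{\lceil R/\kappa\rceil}$. Lemma 1 now gives tightness. $\square$

## 5. From roots to semigroups

The next lemma follows the classical root-compactness argument of Böge and Siebert; see [H, Ch. III]. We use two published facts.

- Every subgroup of the semigroup $P(G)$ has as its identity the Haar measure $\omega_K$ of a compact subgroup $K$. It is contained in $\{x\omega_K:x\in N_G(K)\}$, which is a topological group isomorphic to $N_G(K)/K$ [H, Ch. I].
- Suppose that the group of units of a compact monoid is not open, and that the identity is isolated among the idempotents. Then there is a continuous map $\sigma$ from $[0,1]$ to the monoid with $\sigma(0)=1$, with $\sigma(s+t)=\sigma(s)\sigma(t)$ for $s+t\le1$, and with $\sigma(t)$ a non-unit for $t>0$ [MS].

**Lemma 5.** *Suppose that $\nu_m^{m!}=\mu$ for every $m$, and that $\{\nu_m^j:m\ge1,\ 0\le j\le m!\}$ is tight. Then $\mu=x\sigma_1$ for a continuous semigroup $(\sigma_t)$ and some $x\in G^0$ commuting with it. If $G^0$ is Lie, then $\mu$ is embeddable. If all $\nu_m$ are symmetric, then $\mu$ is embeddable in a symmetric semigroup.*

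*Proof.* Along a diagonal subsequence, $f(r)=\lim_m\nu_m^{r\,m!}$ exists for all rational $r>0$. The map $f$ is a homomorphism and $f(1)=\mu$.

Let $\Sigma$ be the closure of its graph in $[0,\infty)\times P(G)$. It is a commutative semigroup, and its projection to $[0,\infty)$ is proper and onto. Denote the fibres by $\Sigma_t\subset P(G)$, and put $C=\Sigma_0$.

Let $\alpha=\lim f(r_i)$ and $\beta=\lim f(s_i)$ with $r_i,s_i\to0$. Passing to a subsequence of $(s_i)$, we may assume $s_i<r_i$. A cluster point $\gamma\in C$ of $f(r_i-s_i)$ satisfies $\beta\gamma=\alpha$. Thus $C$ is a compact abelian group, with identity $\omega_K$ for some $K$.

Cluster points of $f(r_i/k)$ are $k$-th roots of $\alpha$. So $C$ is divisible, and hence connected. It therefore lies in the identity component of $N_G(K)/K$. Since $K$ is compact, this component is the image of $N_G(K)^0\subset G^0$.

Choose $s_i\to0$ with $f(s_i)\to\omega_K$. The identity $f(r)=f(s_i)f(r-s_i)$ shows that $\omega_Kf(r)=f(r)$. So $(0,\omega_K)$ is an identity for $\Sigma$.

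Each $\Sigma_t$ is a single $C$-orbit. Indeed, if $r_i,s_i\to t$, pass to a subsequence on which $r_i-s_i$ has constant sign. Unless this sign is zero, take a cluster point of $f(|r_i-s_i|)$.

If the $\nu_m$ are symmetric, every element of $C$ is symmetric and hence is its own inverse. Being divisible, $C$ is then trivial. So $\Sigma$ is the graph of a continuous symmetric semigroup through $\mu$.

In general, adjoin an absorbing point at infinity to $\Sigma$. This gives a compact monoid whose only idempotents are $(0,\omega_K)$ and $\infty$. Its group of units $\{0\}\times C$ is not open. Apply [MS]. Near zero, the first coordinate of the resulting map is continuous, additive and nonzero, hence linear. Rescaling and taking powers, we get a continuous semigroup with $\sigma_t\in\Sigma_t$ for all $t\ge0$.

Now $\mu=\gamma\sigma_1$ for some $\gamma=x\omega_K\in C$ with $x\in G^0$. This $x$ commutes with each $\sigma_t$. If $G^0$ is Lie, then $C$ is a torus, so $\gamma=\chi_1$ for a one-parameter subgroup $(\chi_t)$ of $C$. The semigroup $(\chi_t\sigma_t)$ embeds $\mu$. $\square$

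Suppose that the subproducts of an array with limit $\mu$ are tight. Apply Proposition 3 with $S_n=I_n$ and $q=m!$, and let $\nu_m$ be a cluster point of $(\rho_n)$. Then $\nu_m^{m!}=\mu$, and all $\nu_m^j$ with $j\le m!$ lie in the compact closure of the set of subproducts. So Lemma 5 applies. By Proposition 4, **this proves Theorem A for totally disconnected groups.**

**Proof of Theorem B.** Subproducts of commuting symmetric measures are symmetric. By the preceding paragraph, it suffices to show that they are tight.

Given any sets $S_n\subset I_n$, Proposition 3 gives subproducts $\rho_n$ with $\mu_{n,S_n}\sim\rho_n^2$. Write $\rho_n=x_n\lambda_n$, with $\lambda_n$ in the compact set from Lemma 1. Denoting the image under inversion by a check, we have
$$\rho_n^2=\check\rho_n\rho_n=\check\lambda_nx_n^{-1}x_n\lambda_n=\check\lambda_n\lambda_n .$$
So every sequence $(\mu_{n,S_n})$ is relatively compact. Since each row has only finitely many subproducts, the set of all subproducts is tight. $\square$

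## 6. Proof of Theorem A

We use the Dixmier–Saito theorem [Di]. A connected Lie group is exponential if and only if it is simply connected and solvable and no operator $\operatorname{ad}X$ has a nonzero purely imaginary eigenvalue. Such a group has no nontrivial compact subgroup. Since every element is an exponential, the only possible eigenvalue of $\operatorname{Ad}g$ on the unit circle is $1$.

**Lemma 6.** *Let $O$ be an open subgroup of $G$ with a compact normal subgroup $N$ such that $L=O/N$ is exponential. Let $\mathcal T\subset P(G)$ be tight and let $c>0$. Consider all pairs $(\rho,q)$, with $q\ge1$, such that*
$$\rho^q\in\mathcal T,\qquad\rho^j(O)\ge c\quad(0\le j\le q).$$
*The measures $\rho^j$, for all these pairs and all $0\le j\le q$, form a tight set.*

*Proof.* By Lemma 1, $\rho^j\in x(\rho,q,j)\mathcal K$, with $\mathcal K$ compact and $x(\rho,q,j)\in O$. Call these elements centres. It suffices to show that their images in $L$ are relatively compact.

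Let $L=L_0\supset L_1\supset\cdots$ be the derived series. Its terms are closed, and its successive quotients are vector groups. Suppose, for a contradiction, that the centres are relatively compact modulo $L_i$ but not modulo $L_{i+1}$.

Put $Q=L/L_{i+1}$ and $V=L_i/L_{i+1}$, and fix a norm on $V$. Choose a continuous section $s:Q/V\to Q$; one exists because the fibre $V$ is contractible. Write the image in $Q$ of $g\in O$ as $v(g)s(\bar g)$, with $v(g)\in V$ and $\bar g\in Q/V$. Then
$$v(gh)=v(g)+\bar g\cdot v(h)+\zeta(\bar g,\bar h),\tag{4}$$
where $\zeta$ is continuous and the dot denotes the conjugation action on $V$.

Choose pairs $(\rho_n,q_n)$, with centres $x_{n,j}$, such that
$$M_n=\max_{0\le j\le q_n}|v(x_{n,j})|\to\infty.$$
Let the maximum be attained at $j_n$. Take independent random elements $X_n^1,X_n^2,\dots$ and $Y_n^1,Y_n^2,\dots$. Each $X_n^k$ has law $\rho_n^{j_n}$ conditioned on $O$, and each $Y_n^k$ has law $\rho_n^{q_n-j_n}$ conditioned on $O$.

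Fix $m$, and write $mj_n=r_n+u_nq_n$ with $0\le r_n<q_n$ and $u_n\le m$. The law of $X_n^1\cdots X_n^m$ is dominated by $c^{-m}\rho_n^{r_n}(\rho_n^{q_n})^{u_n}$. Hence the sequence $x_{n,r_n}^{-1}X_n^1\cdots X_n^m$ is tight.

The centres are relatively compact in $Q/V$. So (4) gives the first of the following estimates, in which $O_P(1)$ denotes a tight sequence:
$$\begin{aligned}
|v(X_n^1\cdots X_n^m)|&\le M_n+O_P(1),\\
|v(Y_n^1\cdots Y_n^m)|&\le M_n+O_P(1),\\
v(X_n^1\cdots X_n^mY_n^1\cdots Y_n^m)&=O_P(1).
\end{aligned}\tag{5}$$
The second is proved in the same way. The third holds because the law of that product is dominated by $c^{-2m}(\rho_n^{q_n})^m$. We also have
$$v(X_n^k)=v(x_{n,j_n})+O_P(1),\qquad v(Y_n^k)=v(x_{n,q_n-j_n})+O_P(1).$$

Pass to a subsequence along which $v(x_{n,j_n})/M_n\to w$ and $v(x_{n,q_n-j_n})/M_n\to w'$. Then $|w|=1$. We may also assume that the laws of $\bar X_n^1$ and $\bar Y_n^1$ converge, say to $\theta$ and $\theta'$. Define invertible affine maps of $V$ by
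$$A_g(u)=w+g\cdot u,\qquad B_h(u)=w'+h\cdot u .$$

Divide (5) by $M_n$, expand using (4), and pass to the limit in law. For $\theta^{\otimes m}\otimes\theta'^{\otimes m}$-almost all $(g_1,\dots,g_m,h_1,\dots,h_m)$ we get
$$|A_{g_1}\cdots A_{g_m}0|\le1,\qquad|B_{h_1}\cdots B_{h_m}0|\le1,\qquad A_{g_1}\cdots A_{g_m}B_{h_1}\cdots B_{h_m}0=0 .$$
By continuity, these relations hold on the whole support of the product measure.

Fix $g\in\operatorname{supp}\theta$ and $h\in\operatorname{supp}\theta'$. The third relation gives $A_g^{-m}0=B_h^m0$. Therefore $|A_g^m0|\le1$ for all $m\in\mathbb Z$.

It follows that $g^m\cdot w=A_g^{m+1}0-A_g^m0$ is bounded over $m\in\mathbb Z$. By the Jordan form, $w$ is a sum of complex eigenvectors of $g$ with eigenvalues of modulus one. The action on $V$ is a subquotient of the adjoint representation of $L$, so $g\cdot w=w$. But then $A_g^m0=mw$ is unbounded, a contradiction. $\square$

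**Proof of Theorem A.** Let $K$ be a compact normal subgroup of $G^0$ with $G^0/K$ exponential.

*Step 1: an open subgroup.* By the Gleason–Yamabe theorem [MZ], some open subgroup of $G$ has a compact normal subgroup $N'$ with Lie quotient. The identity component of that quotient is the image of $G^0$. Hence $O=G^0N'$ is open, and $N=KN'$ is a compact normal subgroup of $O$.

Since $G^0/K$ has no nontrivial compact subgroup, $G^0\cap N=K$. So $O/N\cong G^0/K$ is exponential.

*Step 2: there is $c>0$ such that $\mu_{n,S}(O)\ge2c$ for all large $n$ and all $S$.* Otherwise $\mu_{n,S_n}(O)\to0$ along a subsequence. By Proposition 4, we may assume that the images of these subproducts in $G/G^0$ converge.

Their limit is itself the limit of an array on a totally disconnected group. By Section 5, it is $\sigma_1$ for a continuous semigroup $(\sigma_t)$. The subgroup $\bar O=O/G^0$ is open and closed, so $\sigma_1(\bar O)=0$.

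On the other hand, $\sigma_0$ is the Haar measure of a compact subgroup, so $\sigma_t(\bar O)\to\sigma_0(\bar O)>0$ as $t\to0$. Thus $\sigma_1(\bar O)\ge\sigma_{1/m}(\bar O)^m>0$ for large $m$, a contradiction.

*Step 3: roots.* For each $q$, let $\rho_{q,n}$ be given by Proposition 3 with $S_n=I_n$. The indicator of $O$ is Lipschitz for $d$. By Step 2, there is therefore an $n(q)$ such that, for $n\ge n(q)$,
$$W(\rho_{q,n}^q,\mu)\le1/q,\qquad\rho_{q,n}^j(O)\ge c\quad(0\le j\le q).$$

The set $\{\rho_{q,n}^q:q\ge1,\ n\ge n(q)\}$ has only finitely many elements outside any neighbourhood of $\mu$, so it is tight. By Lemma 6, all $\rho_{q,n}^j$ with $n\ge n(q)$ and $j\le q$ lie in one compact set.

Let $\nu_m$ be a cluster point of $(\rho_{m!,n})_n$. Then $\nu_m^{m!}=\mu$, so $\mu$ is infinitely divisible. Lemma 5 gives the remaining assertions. $\square$

## 7. Proof of Theorem C

We approximate a time-inhomogeneous jump process by Lévy processes. A second coordinate records the order of the jumps, and this record obstructs the existence of roots.

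Let $D$ be $F_2$ or $\mathrm{Aff}$. There are elements $a,c\in D$ that generate a free monoid, and a continuous homomorphism $\ell:D\to\mathbb R$ with $\ell(a)=2$ and $\ell(c)=3$.

For $F_2$ this is clear. For $\mathrm{Aff}$, take $a(x)=x/4$, $c(x)=(x+7)/8$ and $\ell=-\log_2s$. The monoid is free because $a$ and $c$ map $[0,1]$ into disjoint subintervals of $[0,1]$. In both cases the monoid is closed and discrete, since only finitely many words have $\ell$ below any given bound.

Let $b:[0,1]\to G$ be continuous. Take two independent Poisson processes of rate one on $[0,1]$. To a point $t$ of the first attach $(b(t),a)\in G\times D$, and to a point of the second attach $(e,c)$. Let $\mu_b$ be the law of the product of these elements in increasing order of time.

Call $b$ **admissible** if $b(0)=e$, $b$ is nonconstant, and
$$b(t)=\lim_n\gamma_n(t)b_n\gamma_n(-t)\qquad(0\le t\le1)$$
for some elements $b_n\in G$ and one-parameter subgroups $\gamma_n$ such that $z=\gamma_n(1)$ does not depend on $n$.

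**Lemma 7.** *If $b$ is admissible, there are $\rho_n\to\delta_e$ and $k_n$ with $\rho_n^{k_n}\to\mu_b\,(z,e)$.*

*Proof.* Run the same construction on $[0,t]$, with the path $s\mapsto\gamma_n(s)b_n\gamma_n(-s)$ in place of $b$. Multiply the result on the right by $(\gamma_n(t),e)$, and call it $Z_t$.

Then $Z_s^{-1}Z_{s+t}$ is independent of $Z_s$ and has the law of $Z_t$. So the laws $\sigma_{n,t}$ of $Z_t$ form a convolution semigroup, and $\sigma_{n,t}\to\delta_e$ as $t\to0$. Using the same Poisson points for all $n$ shows that $\sigma_{n,1}\to\mu_b\,(z,e)$. Take $\rho_n=\sigma_{n,1/k_n}$ with $k_n$ sufficiently large. $\square$

**Lemma 8.** *Let $b$ be a nonconstant continuous path in a group $B$, with $b(0)=e$. Suppose that $H=B\times D$ is a closed subgroup of $\Gamma$, and regard $\ell$ as a homomorphism on $H$. Assume that:*

- *(i) elements of $H$ that are conjugate in $\Gamma$ have the same value of $\ell$;*
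- *(ii) for $g\in B$, the element $(g,a)$ is conjugate in $\Gamma$ to $(e,a)$ only if $g=e$.*

*Then, for all sufficiently large $q$, no translate of $\mu=\mu_b$ has a $q$-th root in $P(\Gamma)$.*

*Proof.* For a measure $\lambda$ on $H$ and a word $w$, let $\lambda[w]$ be the measure $\lambda(\,\cdot\times\{w\})$ on $B$. By construction,
$$\mu[c^l]=\frac{\mathrm e^{-2}}{l!}\,\delta_e,\qquad
\mu[c^lac^m]=\frac{\mathrm e^{-2}}{l!\,m!}\int_0^1t^l(1-t)^m\,\delta_{b(t)}\,dt.\tag{6}$$
On $\operatorname{supp}\mu$, the function $\ell$ takes nonnegative integer values. The only point with $\ell=0$ is the identity. The points with $\ell=2$ are the $(b(t),a)$, and the only point with $\ell=3$ is $(e,c)$.

Every two-sided translate is conjugate to a right translate. So suppose that $\nu^q=\mu x$, with $q\ge2$.

*Step 1: removing the translation.* For $y\in\operatorname{supp}\nu$ put $\lambda_i=y^i\nu y^{-i-1}$ and $x'=xy^{-q}$. Then
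$$\lambda_0\cdots\lambda_{q-1}=\mu x',\qquad\lambda_{i+1}=y\lambda_iy^{-1}.$$
The identity lies in every $\operatorname{supp}\lambda_i$. Hence $e\in\operatorname{supp}\lambda_i\subset(\operatorname{supp}\mu)x'$ for $0\le i<q$. In particular $x'\in H$, these $\lambda_i$ are supported in $H$, and $\ell$ attains a minimum on $\operatorname{supp}\lambda_0$ at some point $g_0$.

Replace $y$ by $g_0y\in\operatorname{supp}\nu$. The statements above hold for this new choice, and now $\ell\ge0$ on $\operatorname{supp}\lambda_0$. By (i), $\ell\ge0$ on each $\operatorname{supp}\lambda_i$, and hence on $\operatorname{supp}(\mu x')$. Thus $\ell(x')\ge0$. Since $x'^{-1}\in\operatorname{supp}\mu$, this forces $x'=e$. We have obtained
$$\lambda_0\cdots\lambda_{q-1}=\mu,\qquad\operatorname{supp}\lambda_i\subset\operatorname{supp}\mu.$$

*Step 2: $y$ commutes with $(e,a)$ and $(e,c)$.* Each $\lambda_i[c^l]$ equals $p_{i,l}\delta_e$ for some $p_{i,l}\ge0$. By freeness, $\mu[a]$ is a positive linear combination of the measures $\lambda_i[a]$, and likewise for $c$. Since $b(0)=e$, each of $(e,a)$ and $(e,c)$ lies in the support of some $\lambda_i$.

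Its conjugate by $y$ or by $y^{-1}$ then lies in the support of a neighbouring factor, and so in $\operatorname{supp}\mu$. By (i) and (ii), this conjugate is the element itself.

Consequently $e\in\operatorname{supp}\lambda_i[a]$ for every $i$, and $p_{i,l}=p_l$ does not depend on $i$. By (6), $(\sum_lp_lu^l)^q=\mathrm e^{u-2}$. Hence
$$\sum_lp_lu^l=\mathrm e^{(u-2)/q}.\tag{7}$$

*Step 3: the contradiction.* Expand $\mu[c^lac^m]$ over the factorizations of this word. Keep only the terms in which $\lambda_i$ supplies exactly the letter $a$. By (6) and (7), for every open $U\subset B$,
$$\int_{\{t:\,b(t)\in U\}}t^l(1-t)^m\,dt\ \ge\ \Bigl(\frac iq\Bigr)^l\Bigl(\frac{q-1-i}{q}\Bigr)^m\lambda_i[a](U).\tag{8}$$

Choose positive integers $l_0,m_0$ such that $t_0=l_0/(l_0+m_0)$ satisfies $b(t_0)\ne e$. Choose an open neighbourhood $U$ of $e$ with $b(t)\notin U$ for $t$ near $t_0$. The function $t^{l_0}(1-t)^{m_0}$ has its unique maximum on $[0,1]$ at $t_0$. So
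$$\vartheta:=\sup_{b(t)\in U}t^{l_0}(1-t)^{m_0}<t_0^{l_0}(1-t_0)^{m_0}.$$

For all $q$ beyond a bound depending only on $b$, the index $i=\lfloor qt_0\rfloor$ satisfies
$$\vartheta':=(i/q)^{l_0}\bigl((q-1-i)/q\bigr)^{m_0}>\vartheta.$$
Taking $(l,m)=(kl_0,km_0)$ in (8) gives $\lambda_i[a](U)\le(\vartheta/\vartheta')^k$ for every $k$. Thus $\lambda_i[a](U)=0$, which contradicts Step 2. $\square$

**Lemma 9.** *Let $L$ be a connected Lie group that has no nontrivial compact normal subgroup and is not exponential. Then $L$ contains an admissible path.*

*Proof.* We first find $X,E$ in the Lie algebra $\mathfrak l$ such that
$$\operatorname{ad}E\text{ is nilpotent},\qquad \mathrm e^{\operatorname{ad}X}E=E,\qquad[X,[X,E]]\ne0.\tag{9}$$

If $\mathfrak l$ contains a copy of $\mathfrak{sl}_2(\mathbb R)$, take $X=\pi(e_{12}-e_{21})$ and $E=e_{12}$ in that copy.

Suppose next that some $\operatorname{ad}X$ has a nonzero purely imaginary eigenvalue on the radical $\mathfrak r$. Rescale $X$ so that the eigenvalue is $2\pi i$, and let $E\ne0$ be the real part of an eigenvector. Then $(\operatorname{ad}X)^2E=-4\pi^2E$. Thus $E$ lies in $[\mathfrak l,\mathfrak r]$, which is contained in the nilradical, and (9) holds.

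One of these two cases must occur. Otherwise a Levi factor is compact and acts trivially on $\mathfrak r$. It then generates a compact normal subgroup, and so is zero. By the Dixmier–Saito theorem, the universal cover of $L$ is exponential. Since $L$ is not exponential, the kernel of the covering contains some $\exp Z$ with $Z\ne0$. This element is central, so injectivity of $\exp$ shows that $Z$ is central. But then $Z$ generates a central circle in $L$, a contradiction.

Given (9), put $\gamma_n(t)=\exp(nE)\exp(tX)\exp(-nE)$. Then $\gamma_n(1)=\exp X$ for every $n$. Since $\operatorname{ad}E$ is nilpotent,
$$\operatorname{Ad}\gamma_n(t)=\sum_{j=0}^kn^jA_j(t),$$
where the $A_j$ are continuous and $A_k$ does not vanish identically on $[0,1]$.

We have $k\ge1$, because $A_1'(0)=\operatorname{ad}[E,X]\ne0$. Also $A_k(0)=0$, because $\gamma_n(0)=e$. Choose $Y\in\mathfrak l$ so that $b(t)=\exp(A_k(t)Y)$ is nonconstant on $[0,1]$. With $b_n=\exp(n^{-k}Y)$ we get $\gamma_n(t)b_n\gamma_n(-t)\to b(t)$. $\square$

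**Proof of Theorem C(1).** The connected group $G^0$ has a largest compact normal subgroup $K$, and $G^0/K$ is a Lie group [I, MZ]. The subgroup $K$ is characteristic in $G^0$, and hence normal in $G$. By Lemma 9, $G^0/K$ contains an admissible path $b$.

Lift the elements $b_n$ and the one-parameter subgroups $\gamma_n$ to $G$. This is possible because one-parameter subgroups lift through quotient maps of locally compact groups [MZ, §4.15]. The construction in Lemma 7 then gives measures $\rho_n\to\delta_e$ on $G\times D$ such that the images of $\rho_n^{k_n}$ in $(G/K)\times D$ converge to a translate of $\mu_b$.

Since $K$ is compact, a subsequence of $\rho_n^{k_n}$ converges to some $\mu$. A $q$-th root of a translate of $\mu$ would project to a $q$-th root of a translate of $\mu_b$. For large $q$, this is excluded by Lemma 8 with both $H$ and the ambient group equal to $(G/K)\times D$, where (i) and (ii) are immediate. $\square$

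**Proof of Theorem C(2).** In $\mathrm{SL}_2(\mathbb R)$ take
$$\gamma_n(t)=\begin{pmatrix}\cos\pi t&n\sin\pi t\\-n^{-1}\sin\pi t&\cos\pi t\end{pmatrix},\qquad b_n=\begin{pmatrix}1&0\\n^{-2}&1\end{pmatrix}.$$
Then $\gamma_n(1)=-I$, and
$$\gamma_n(t)b_n\gamma_n(-t)\longrightarrow b(t)=\begin{pmatrix}1&-\sin^2\pi t\\0&1\end{pmatrix}.$$
So $b$ is admissible in $\mathrm{SL}_2(\mathbb R)$, and it takes values in the upper unitriangular group $B$.

Embed $\mathrm{SL}_2(\mathbb R)\times\mathrm{Aff}$ as a closed subgroup of $\mathrm{SL}_r(\mathbb R)$ by
$$(g,\ x\mapsto sx+\tau)\longmapsto\operatorname{diag}\left(s^{-1/4}g,\ \ s^{-1/4}\begin{pmatrix}s&\tau\\0&1\end{pmatrix},\ \ I_{r-4}\right).$$

For $g\in B$, the eigenvalues of this matrix are $s^{-1/4}$ three times, $s^{3/4}$ once, and $1$ a further $r-4$ times. They determine $s$, so condition (i) of Lemma 8 holds for $H=B\times\mathrm{Aff}$ in both $\mathrm{SL}_r(\mathbb R)$ and $\mathrm{GL}_r(\mathbb R)$. For $g\in B$, the image of $(g,a)$ is diagonalizable exactly when $g=I$, so condition (ii) holds as well. Lemmas 7 and 8 complete the proof. $\square$
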